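\documentclass[a4paper]{article}
\usepackage{enumerate, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\sm}{\smallsetminus}
\newcommand{\sub}{\subseteq}
\newcommand{\co}{^\complement}
\newcommand{\Gt}{{\widetilde G}}
\newcommand{\GP}{{\widetilde G_\Psi}}

\title{Dual trees share their ends: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Diestel and Pott proved that two finitely separable 2-connected graphs with the same edges and ends are dual if and only if their topological spanning trees are complementary, provided that each end is made available to the trees of exactly one of the two graphs. We give a short proof of this theorem, for arbitrary partitions of the ends.

The proof rests on two facts about a single graph: a maximal edge set without circles is a tree, and the fundamental cuts of a tree accumulate only at ends which the tree may not use. Duality turns the conclusion of the second fact into the hypothesis of the first.
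\end{abstract}

\section{Introduction}

Whether two finite graphs are dual can be read off their spanning trees:

\begin{theo}\label{finite}
Two connected finite graphs on a common edge set $E$ are dual if and only if complementation in $E$ maps the spanning trees of the first onto those of the second.
\end{theo}

In the infinite grid this classical fact breaks down. A spanning tree may contain a double ray, whose edges then cut the dual graph in two. The two halves can be rejoined through the end of the grid, so the complement of the tree is still a tree in a topological sense. Bruhn and Diestel~\cite{matroids} showed that this happens in all dual pairs: the ordinary spanning trees of either graph are complementary to the topological spanning trees of the other.

Diestel and Pott~\cite{DP} found the symmetric statement behind this. By a theorem of Bruhn and Stein~\cite{BS}, the ends of a 2-connected graph can be identified with those of its dual. One may therefore give any set $\Psi$ of ends to the first graph and its complement $\Psi\co$ to the second. Trees whose arcs and circles may run through the ends in~$\Psi$, but through no others, are called \emph{$\Psi$-trees}; precise definitions follow in Section~\ref{definitions}.

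\begin{theo}[Diestel and Pott]\label{main}
For finitely separable $2$-connected graphs $G=(V,E,\Omega)$ and $G^*=(V^*,E,\Omega)$ with the same edges and the same ends, the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $G$ and $G^*$ are dual.
\item For every $\Psi\sub\Omega$, the edge sets of the $\Psi\co$-trees of $G^*$ are exactly the complements of the edge sets of the $\Psi$-trees of~$G$.
\item The assertion in {\rm (ii)} holds for at least one $\Psi\sub\Omega$.
\end{enumerate}
\end{theo}

The only earlier proof we know is that of~\cite{DP}. Bowler and Carmesin~\cite{BC} showed that the $\Psi$-trees are the bases of a matroid when $\Psi$ is Borel, but that they need not be for other~$\Psi$. So Theorem~\ref{main} is not an instance of matroid duality.

The proof in~\cite{DP} begins by building special neighbourhood bases from finite and infinite bonds. With these it compares the circles for different~$\Psi$, by checking continuity point by point, and shows that arc-components are closed. It then proves a duality theorem for topologically connected forests, and finally improves connectedness to arc-connectedness.

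We need neither those neighbourhood bases nor the intermediate duality theorem. Instead we pass from a tree to its complement by way of its fundamental cuts (Lemma~\ref{trees}). The comparison of circles reduces to the fact that a continuous injection from a compact space to a Hausdorff space is an embedding (Lemma~\ref{circuits}). Paths to ends are found by the pigeonhole principle, applied to finite vertex separators, in the same way for dominated and undominated ends (Lemma~\ref{reach}). Apart from textbook facts we assume only Theorem~\ref{BD} below, which is also assumed in~\cite{DP} and involves neither trees nor~$\Psi$.

Several of our statements have close predecessors. Lemmas \ref{circuits}, \ref{reach} and~\ref{finitesets} are versions, with different proofs, of Lemmas 11, 12 and~5 of~\cite{DP}, and Lemma~\ref{hausdorff} follows Lemma~6 and Corollary~7 there. From~\cite{DP} we also take the idea of applying Lemma~\ref{reach} to the two halves of a tree, and the reduction of (iii)$\to$(i) to finite edge sets. Lemma~\ref{cuts} is implicit in~\cite{DP} and appears in substance in~\cite[Section~3]{BC}. That paper also treats $\Psi$-trees as maximal sets without $\Psi$-circuits, and pairs these circuits with the bonds used in Lemma~\ref{trees}.

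The lemmas are proved in Section~\ref{lemmas}. In Section~\ref{proof} we deduce Theorem~\ref{main}, together with the two further equivalent conditions given in~\cite{DP}.

\section{Definitions and basic facts}\label{definitions}

We use the terminology of~\cite{book}, but allow loops and parallel edges. A graph is \emph{finitely separable} if every two of its vertices lie on different sides of some finite cut. A \emph{bond} is a minimal non-empty cut, and every non-empty cut contains one. A 2-connected graph has at least three vertices, and hence no bridge.

In this section and the next, $G=(V,E,\Omega)$ is a finitely separable 2-connected graph with set of ends~$\Omega$, and $\Psi\sub\Omega$ is arbitrary. We put $\Psi\co:=\Omega\sm\Psi$, and $F\co:=E\sm F$ for $F\sub E$.

No two vertices of $G$ are linked by infinitely many independent paths. This has two well-known consequences. First, $G-S$ has only finitely many components for every finite $S\sub V$, because for $|S|\ge2$ each of them has two neighbours in~$S$. Second, $V$ is countable. For otherwise some vertex $v$ has uncountably many neighbours. The paths between these in a spanning tree of $G-v$ form an uncountable tree, and any vertex of infinite degree in this tree is linked to $v$ by infinitely many independent paths.

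Fix finite sets $S_0\sub S_1\sub\dots$ with union~$V$. For $\omega\in\Omega$ let $C_n(\omega)$ be the component of $G-S_n$ in which the rays of $\omega$ have their tails, and let $N_n(\omega)\sub S_n$ be its set of neighbours. The vertex sets $C_n(\omega)\cup N_n(\omega)$ decrease as $n$ grows. A vertex $v$ \emph{dominates}~$\omega$ if it sends infinitely many paths, disjoint except in~$v$, to a ray of~$\omega$. Equivalently:
\begin{equation}\label{dom}
v\text{ dominates }\omega\quad\Longleftrightarrow\quad v\in C_n(\omega)\cup N_n(\omega)\text{ for all }n.
\end{equation}
Indeed, all but finitely many such paths avoid $S_n-v$ and end in~$C_n(\omega)$. Conversely, we can find the paths one at a time, each inside $C_n(\omega)+v$ for an $n$ such that $S_n$ contains $v$ and the earlier paths. By~\eqref{dom}, no finite cut separates two vertices dominating~$\omega$, so there is at most one such vertex.

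We now recall the spaces of~\cite{DP}. View the edges of $G$ as intervals of length~1, write $\mathring e$ for the interior of an edge~$e$, and put $\mathring F:=\bigcup_{e\in F}\mathring e$. The space $|G|$ consists of the resulting metric graph and~$\Omega$. Points other than ends have their small open balls as basic neighbourhoods. For finite $S\sub V$ and a component $C$ of $G-S$, let $\hat C$ consist of the vertices of~$C$, the interiors of all edges with an endvertex in~$C$, and the ends with a ray in~$C$. These sets are open, and the sets $\hat C_n(\omega)$ form a neighbourhood basis at~$\omega$.

The following is a case of a theorem of Diestel~\cite{ESST}; we include the argument.
\begin{equation}\label{compact}
\text{\em If $G$ has no loops, then $|G|$ is compact.}
\end{equation}
Suppose some open cover has no finite subcover. For each~$n$, the space $|G|$ is the union of the finite graph $G[S_n]$ and the finitely many sets $\hat C$ with $C$ a component of $G-S_n$. K\"onig's infinity lemma thus gives components $C_0\supseteq C_1\supseteq\dots$ of the graphs $G-S_n$ such that no $\hat C_n$ is finitely covered. Pick a vertex in each~$C_n$, and join it inside $C_n$ to the next. The resulting walk contains a ray with a tail in every~$C_n$. A set of the cover containing the end of this ray includes some~$\hat C_n$, a contradiction.

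Let $|G|_\Psi:=|G|\sm\Psi\co$. Identifying every dominated end in $\Psi$ with the vertex dominating it gives a quotient map
 $$\pi\colon|G|_\Psi\to\GP .$$
We regard the vertices, the edges and the undominated ends in $\Psi$ as lying in~$\GP$, and write $\Gt:=\Gt_\Omega$. The inclusion $|G|_\Psi\sub|G|$ induces a continuous injection $\sigma\colon\GP\to\Gt$, which is the identity on the edges.

For $F\sub E$ let $\overline F$ be the closure of $\bigcup F$ in~$\GP$. It contains no inner point of an edge outside~$F$. \emph{Arcs} and \emph{circles} are subspaces homeomorphic to $[0,1]$ and to~$S^1$, respectively. We call $\overline F$ a \emph{$\Psi$-tree}, with edge set~$F$, if it includes~$V$, is arc-connected, and contains no circle. The edges contained in a circle of $\GP$ form a \emph{$\Psi$-circuit}, and $\Omega$-circuits are simply called \emph{circuits}. Recall that path-connected Hausdorff spaces are arc-connected \cite[p.\,208]{HS}.

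For $D\sub E$ let $\partial D$ be the set of ends in the closure of $\bigcup D$ in~$|G|$. Thus $\omega\in\partial D$ if and only if every $C_n(\omega)$ contains an endvertex of an edge in~$D$. Adding or deleting finitely many edges does not change~$\partial D$; in particular, $\partial D=\emptyset$ if $D$ is finite.

A graph $G^*$ with edge set $E$ is a \emph{dual} of $G$ if its bonds are exactly the circuits of~$G$. That $G$ and $G^*$ have \emph{the same ends} means that their end sets are identified so that $\partial D$ is the same in both graphs for every $D\sub E$. This is the identification which~\cite{BS} provides for dual graphs. We need the following two properties of duality.

\begin{theo}[{Bruhn and Diestel \cite[Theorem 3.4 and Lemma 4.7]{duality}}]\label{BD}
Let $G$ and $G^*$ be finitely separable $2$-connected graphs with the same edge set.
\begin{enumerate}[\rm (i)]
\item If $G^*$ is a dual of~$G$, then $G$ is a dual of~$G^*$.
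\item If the finite bonds of $G^*$ are exactly the finite circuits of~$G$, then $G^*$ is a dual of~$G$.
\end{enumerate}
\end{theo}

\section{Lemmas}\label{lemmas}

Nothing in this section requires $G$ to have a dual. We start with a condition under which a cut of $G$ also separates~$\GP$. All finite cuts satisfy it.

\begin{lem}\label{cuts}
Let $D=E(A,V\sm A)$ be a cut with $\partial D\sub\Psi\co$. Then there is a continuous map $h\colon\GP\to[0,1]$ that is $0$ on~$A$, is $1$ on $V\sm A$, and takes no other values outside~$\mathring D$. Hence every connected subset of $\GP$ that meets both $A$ and $V\sm A$ meets~$\mathring D$.
\end{lem}

\begin{proof}
Define $h$ on $V$ as required, and extend it linearly along the edges. For each $\omega\in\Psi$, some $C_n(\omega)$ is incident with no edge of~$D$. Then $h$ is constant on $C_n(\omega)\cup N_n(\omega)$; let $h(\omega)$ be its value there. Now $h$ is 1-Lipschitz on the metric graph and constant near each $\omega\in\Psi$, so it is continuous on~$|G|_\Psi$. By~\eqref{dom}, it factors through~$\pi$.
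\end{proof}

\begin{lem}\label{hausdorff}
\begin{enumerate}[\rm (i)]
\item The space $\GP$ is Hausdorff.
\item A circle in $\GP$ with edge set $D$ is equal to~$\overline D$. If $e\in D$ is not a loop, then $\overline{D-e}$ contains an arc between the endvertices of~$e$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that any two points $p,q\notin\mathring E$ receive different values under the map $h$ of some finite cut. For two vertices this is finite separability, so let $p$ be an undominated end. Choose $n$ with $q\notin\hat C_n(p)$. By~\eqref{dom} there is an $m\ge n$ with $N_m(p)\cap S_n=\emptyset$. Some finite set $B$ of edges separates $N_m(p)$ from~$S_n$, and hence also $C_m(p)$ from~$S_n$. The component $A$ of $G-B$ in which the rays of $p$ have their tails therefore lies in~$C_n(p)$. The cut $E(A,V\sm A)\sub B$ then gives $h(p)=0$ and $h(q)=1$.

(i) This follows, since an inner point of an edge $e$ has arbitrarily small closed neighbourhoods inside~$\mathring e$.

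(ii) Let $O$ be the circle. For every edge~$f$, the set $O\cap\mathring f$ is closed in $\mathring f$ because $O$ is compact. It is also open in~$\mathring f$, because continuous injections between open intervals are open. So $O$ contains every edge whose interior it meets. By the first paragraph, every subarc of $O$ meets~$\mathring E$. Hence $O=\overline D$. The required arc is the closure of $O\sm e$.
\end{proof}

In particular, $\Psi$-circuits are non-empty, and the finite $\Psi$-circuits are the edge sets of the ordinary cycles of~$G$. The next lemma identifies the infinite ones too.

\begin{lem}\label{circuits}
If $G$ has no loops, then its $\Psi$-circuits are exactly its circuits $D$ with $\partial D\sub\Psi$.
\end{lem}

\begin{proof}
As $\Gt$ is Hausdorff, $\sigma$ is an embedding on every compact subset of~$\GP$.

Let $D$ be the edge set of a circle $O\sub\Gt$, and assume that $\partial D\sub\Psi$. The closure of $\bigcup D$ in $|G|$ is compact by~\eqref{compact} and lies in~$|G|_\Psi$, so its image $Q$ under $\pi$ is compact. Then $\sigma(Q)$ is closed and includes~$\bigcup D$. By Lemma~\ref{hausdorff}\,(ii) it includes~$O$. Thus $\sigma^{-1}(O)\sub Q$ is a circle in $\GP$ with edge set~$D$.

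Conversely, let $D$ be the edge set of a circle $O\sub\GP$. Then $\sigma(O)$ is a circle, so $D$ is a circuit. Suppose that $\omega\in\partial D\sm\Psi$. For each $n$ pick an edge $e_n\in D$ with an endvertex in~$C_n(\omega)$. Then $\partial\{e_0,e_1,\dots\}=\{\omega\}$, so every set of midpoints of these edges is closed in~$|G|_\Psi$, and hence in~$\GP$. The midpoints thus form an infinite closed discrete subset of the compact space~$O$, which is impossible.
\end{proof}

Our only construction of a topological path is the following.

\begin{lem}\label{reach}
Let $X$ be a path-component of a closed set $Y\sub\GP$, and let $\omega\in\Psi$. If $X$ contains a vertex of $C_n(\omega)\cup N_n(\omega)$ for every~$n$, then $\pi(\omega)\in X$.
\end{lem}

\begin{proof}
Dropping $\omega$ from the notation, put $K_n:=\pi(\hat C_n\cap|G|_\Psi)\cup N_n$. These sets decrease, and $X$ meets them all. They have two further properties.
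\begin{enumerate}[(a)]
\item \emph{Every neighbourhood of $\pi(\omega)$ includes some~$K_m$.}

Indeed, it includes $\pi(\hat C_n\cap|G|_\Psi)$ for some~$n$. For large~$m$, every vertex in $N_m$ lies in $C_n$ or dominates~$\omega$, by~\eqref{dom}.

\item \emph{A topological path starting in $K_n$ stays in $K_n$ until it meets~$N_n$.}

Indeed, $|G|\sm N_n$ is partitioned into the open sets~$\hat C$, for the components $C$ of $G-N_n$, and the interiors of the edges of~$G[N_n]$. Each $\hat C$ contains all the ends dominated by its vertices. As $N_n$ is closed in~$\GP$, this induces a partition of $\GP\sm N_n$ into open sets, one of which is $K_n\sm N_n$.
\end{enumerate}

Starting with $X_{-1}:=X$, we choose path-connected sets $X_n\sub X_{n-1}\cap K_n$ that each meet every~$K_m$. By~(b), either $X_{n-1}\sub K_n$ or every path-component of $X_{n-1}\cap K_n$ meets the finite set~$N_n$. In both cases $X_{n-1}\cap K_n$ has only finitely many path-components. One of them meets infinitely many~$K_m$, and hence all; take this as~$X_n$.

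Now pick points $x_n\in X_n$, and join $x_n$ to $x_{n+1}$ by a path in~$X_n$. By~(a), the concatenation of these paths extends continuously to a path ending at~$\pi(\omega)$. This path lies in~$Y$, because $Y$ is closed.
\end{proof}

We come to the two facts about trees on which the theorem rests.

\begin{lem}\label{trees}
Let $F\sub E$.
\begin{enumerate}[\rm (i)]
\item If $F$ is maximal among the edge sets containing no $\Psi$-circuit, then $\overline F$ is a $\Psi$-tree.
\item If $\overline F$ is a $\Psi$-tree, then $F\co$ is maximal among the edge sets containing no bond $B$ with $\partial B\sub\Psi\co$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Clearly $\overline F$ contains no circle. Every edge $e\notin F$ lies in a $\Psi$-circuit inside $F+e$. By Lemma~\ref{hausdorff}\,(ii), therefore, any two adjacent vertices of $G$ are joined by an arc in~$\overline F$. So one path-component of $\overline F$ includes~$V$, and with it all the edges in~$F$. By Lemma~\ref{reach} it also includes~$\pi(\Psi)$, so it is all of~$\overline F$.

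(ii) By Lemma~\ref{cuts}, $F\co$ contains no such bond. Given an edge $f=uv$ in~$F$, we have to find one in $F\co+f$. Let $X_u$ and $X_v$ be the path-components of $u$ and $v$ in the closed set $\overline F\sm\mathring f$. They are distinct, since $\overline F$ contains no circle. Every vertex lies in one of them, as we see by following an arc in $\overline F$ from that vertex until it first meets~$f$. So the edges between $V\cap X_u$ and $V\cap X_v$ form a cut~$D$, the \emph{fundamental cut} of~$f$, and $D\cap F=\{f\}$.

If there were an end $\omega\in\partial D\cap\Psi$, every set $C_n(\omega)\cup N_n(\omega)$ would contain both endvertices of some edge in~$D$. Lemma~\ref{reach} would then place $\pi(\omega)$ in both $X_u$ and~$X_v$. Hence $\partial D\sub\Psi\co$, and any bond $B\sub D$ is as required.
\end{proof}

To recover duality from trees, we need to know that there are enough of them. We shall use spanning trees whose fundamental cuts are all finite. Their existence is known, see \cite[Theorem~5.1]{K} and compare \cite[Theorem~6.3]{duality}, but a direct construction lets us prescribe finitely many edges at no extra cost.

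\begin{lem}\label{finitesets}
Let $D\sub E$ be finite.
\begin{enumerate}[\rm (i)]
\item $D$ contains no circuit if and only if some $\Psi$-tree contains all its edges.
\item $D$ contains no bond if and only if some $\Psi$-tree contains none of its edges.
\end{enumerate}
\end{lem}

\begin{proof}
The backward implication is clear in~(i), and follows from Lemma~\ref{cuts} in~(ii). For the forward implication of~(i), let $G_0:=G$ and extend $D$ to a finite tree $T_0\sub G_0$. For that of~(ii), let $G_0:=G-D$ and let $T_0$ be a single vertex. In both cases it suffices to find a tree $T$ with $T_0\sub T\sub G_0$ whose closure is a $\Psi$-tree.

Suppose we have a finite tree $T_n$ in a connected graph $G_n$ that arises from $G$ by deleting finitely many edges. Choose a minimal finite set $B$ of edges such that no component of $G_n-B$ contains two vertices of~$T_n$. By minimality, each component contains exactly one. So $G_{n+1}:=(G_n-B)\cup T_n$ is connected, and all the edges of $T_n$ are bridges in it. Extend $T_n$ to a finite tree $T_{n+1}\sub G_{n+1}$ containing~$S_n$.

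Then $T:=\bigcup_nT_n$ is a spanning tree of every~$G_n$. Each edge of $T$ is a bridge of some~$G_n$, and hence the only edge of $T$ in some finite cut of~$G$. By Lemmas \ref{cuts} and~\ref{hausdorff}\,(ii), it lies in no $\Psi$-circuit inside~$E(T)$. So $E(T)$ contains no $\Psi$-circuit, while adding any edge creates a finite one. By Lemma~\ref{trees}\,(i), the closure of $T$ is a $\Psi$-tree.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

We prove the theorem in the extended form of \cite[Theorem~13]{DP}.

\begin{theo}
For $G$ and $G^*$ as in Theorem~\ref{main}, its assertions {\rm (i)--(iii)} are equivalent to each other and to the following two:
\begin{enumerate}
\item[\rm (iv)] For every $\Psi\sub\Omega$, the $\Psi$-circuits of $G$ are exactly the bonds $D$ of $G^*$ with $\partial D\sub\Psi$.
\item[\rm (v)] The assertion in {\rm (iv)} holds for at least one $\Psi\sub\Omega$.
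\end{enumerate}
\end{theo}

\begin{proof}
The implications (ii)$\to$(iii) and (iv)$\to$(v) are trivial. By Theorem~\ref{BD}\,(i), assertion (i) is symmetric in $G$ and~$G^*$.

\medskip
(i)$\to$(iv) A loop of $G$ would be a bridge of~$G^*$, so $G$ has none. Now apply Lemma~\ref{circuits}.

\medskip
(v)$\to$(i) For finite edge sets, (v) says that the finite circuits of $G$ are the finite bonds of~$G^*$. Apply Theorem~\ref{BD}\,(ii).

\medskip
(i)$\to$(ii) Let $F$ be the edge set of a $\Psi$-tree of~$G$. By Lemma~\ref{trees}\,(ii), $F\co$ is maximal among the sets containing no bond $B$ of $G$ with $\partial B\sub\Psi\co$. By the implication (i)$\to$(iv) with $G$ and $G^*$ interchanged, these bonds are the $\Psi\co$-circuits of~$G^*$. So Lemma~\ref{trees}\,(i), applied to $G^*$ and~$\Psi\co$, shows that $F\co$ is the edge set of a $\Psi\co$-tree of~$G^*$. The converse follows by interchanging $(G,\Psi)$ with $(G^*,\Psi\co)$.

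\medskip
(iii)$\to$(i) Let $\Psi$ be as in~(iii), and let $D\sub E$ be finite. By~(iii), some $\Psi$-tree of $G$ contains all the edges of $D$ if and only if some $\Psi\co$-tree of $G^*$ contains none of them. By Lemma~\ref{finitesets}, then, $D$ contains a circuit of $G$ if and only if it contains a bond of~$G^*$. The minimal such sets $D$ are thus both the finite circuits of $G$ and the finite bonds of~$G^*$, and Theorem~\ref{BD}\,(ii) gives~(i).
\end{proof}

\end{document}
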